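# Snaking, Isolas and the Accuracy of Active-Site Approximations in Weakly Coupled Optical Cavities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study stationary bright solitons of the discrete Lugiato–Lefever equation with saturable nonlinearity near the anti-continuum limit. Their bifurcation diagram has so far been described by numerical continuation and a formal one-active-site approximation. We determine it rigorously on the infinite lattice, uniformly in the soliton width, for every bistable choice of detuning and Kerr coefficient outside two curves. Snaking occurs within the bistable interval exactly when both turning points of the uniform state lie above the saturation intensity (focusing case) or both lie below it (defocusing case). Otherwise the snake is replaced by arcs or closed isolas with at most four legs. Their folds lie at distances of order $c$, $c^{3/2}$, $c^{7/4}$ or $c^{15/8}$ from the turning points, where $c$ is the coupling. We also find the leading error of the approximation with any number of active sites, and determine the stability of the solitons along the snake.

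## 1. Introduction

Bistable media support localised patterns, in which a patch of one state sits in a background of the other. The fronts bounding the patch can lock to an underlying structure over an interval of parameter values, the pinning region [1]. The solution branch then oscillates across this interval while the patch grows. This is homoclinic snaking [2]; see [3] for a review.

Arrays of driven optical cavities provide a spatially discrete example [4]. For saturable media, Yulin and Champneys [5] computed the snakes and saw them break up on meeting a fold of a uniform state. Kusdiantara, Susanto and Champneys [6] studied the same model at weak coupling. They approximated the pinning region and the critical eigenvalue by letting one site at the front vary and freezing all others. Their computations gave a snake for one parameter set and $\subset$-shaped isolas for another. They gave no error estimate or general criterion, and proposed a multi-site extension. Formal approximations of this kind also appear in [7] and, with one or several active points, in Carpio and Bonilla's theory of depinning [8].

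The rigorous theory mostly concerns scalar lattices. Weakly coupled patterns persist away from the turning points of a single unit [9]. Bramburger and Sandstede [10, 11] analysed the turning points by Lyapunov–Schmidt reduction and proved snaking and isolas for real Ginzburg–Landau lattices. Multipulses and rings are treated in [12, 13]. Bergland, Bramburger and Sandstede [14] considered finite chains of complex, gauge-invariant oscillators. They proved snaking for dissipative coupling, but state that their isolas for conservative coupling are not rigorous. More recently, Ruan, Hughes and Bramburger [15] related the spectra of wide patterns to those of fronts. Hupkes et al. [16] used comparison principles to bound scalar pinning regions, with expansions in the square root of the coupling.

The cavity model is complex, its coupling is conservative, and it has neither gauge symmetry nor a comparison principle. Our aim is to classify the branches through its single-plateau solitons and to quantify the approximation of [6]. We follow the reduction strategy of [10, 11], and obtain three results.

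- Explicit inequalities in the parameters select one of four bifurcation diagrams (Proposition 1, Theorems 1 and 2). They explain both cases of [6]. They also show that at weak coupling the $\subset$-shaped branches of [6] are joined in pairs, by a fold that one active site cannot detect.
- With $l$ and $r$ extra sites on the two sides of the front, the pinning boundary is obtained with error $O(c^{2l+2}+c^{r+2})$. Both leading coefficients are explicit (Theorem 3).
- Stability along the snake is determined except within $O(c^3)$ of its folds, with an error bound for the one-site eigenvalue (Theorem 4).

Section 2 presents the model and classifies the turning points of its uniform solutions. Section 3 constructs the snakes and isolas. Section 4 treats the pinning region and the active-site approximations, and Section 5 concludes.

## 2. Mathematical Model

The field $A_n\in\mathbb C$ in cavity $n\in\mathbb Z$ obeys

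$$
i\partial_tA_n+\delta A_n+\frac{\alpha|A_n|^2}{1+|A_n|^2}A_n+c\Delta A_n=P, \tag{1}
$$

where $\Delta A_n=A_{n+1}+A_{n-1}-2A_n$, $c>0$ is the coupling and $P>0$ is the pump. We take $\alpha$ real and rescale time so that the linear loss is one, $\delta=\delta_r+i$. The two parameter sets of [6] are

- Case 1: $\delta_r=-9.2$, $\alpha=10$;
- Case 2: $\delta_r=4$, $\alpha=-10$.

Write $h(I)=\delta_r+\alpha I/(1+I)$ and $g(A)=(h(|A|^2)+i)A$. Stationary solutions satisfy

$$
g(A_n)=Q_n,\qquad Q_n:=P-c\Delta A_n. \tag{2}
$$

Identifying $\mathbb C$ with $\mathbb R^2$, the Jacobian of (2) is $(\mathcal J\varphi)_n=Dg(A_n)\varphi_n+c\Delta\varphi_n$. Linear stability is governed by $\mathcal L=i\mathcal J$.

### 2.1. Uniform solutions

A uniform solution of intensity $I$ is $A=P/(h+i)$, where $P^2=Y(I):=I(1+h^2)$. Also $\det Dg=Y'(I)$. We assume bistability, meaning that $Y'<0$ somewhere. This forces $\alpha\delta_r<0$.

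Put $q=I/(1+I)$ and $\beta=-\operatorname{sgn}(\alpha)h=|\delta_r|-|\alpha|q$. Then $Y'>0$ if $\beta\le0$, while for $\beta>0$

$$
Y'=\beta\,\phi(q),\qquad \phi=\beta+\beta^{-1}-2|\alpha|q(1-q),\qquad \phi'=|\alpha|\,[\beta^{-2}-1+2(2q-1)]. \tag{3}
$$

On the half-line of real $q$ where $\beta>0$, the function $\phi$ is strictly convex. It is positive outside $0<q<1$ and near $\beta=0$. Hence $Y$ has exactly two critical points $I_0<I_1$, both nondegenerate. They give turning points $P_0>P_1$, at which $\beta=\beta_0>\beta_1>0$.

For $P_1<P<P_0$ there are lower, middle and upper solutions $L(P),M(P),U(P)$. Since $g$ commutes with rotations, each $\Sigma\in\{L,M,U\}$ defines a local inverse of $g$,

$$
G_\Sigma(Q)=\frac{Q}{|Q|}\,\Sigma(|Q|).
$$

Let $P_*$ be either turning point, with corresponding values $I_*,h_*,A_*$. Write $P=P_*-\sigma\mu$, with $\sigma=1$ at $P_0$ and $\sigma=-1$ at $P_1$. Denote by $S$ the outer state that merges with $M$ at $P_*$, and by $H$ the other. Thus $(S,H)=(L,U)$ at $P_0$ and $(S,H)=(U,L)$ at $P_1$. Put $H_*=H(P_*)$.

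By the Morse lemma, the uniform solutions near $A_*$ form an analytic curve $a(x)$ with $g(a(x))=P_*-\sigma x^2$, where $x<0$ on $S$ and $x>0$ on $M$. With $v=a'(0)$, define

$$
\Gamma=\operatorname{Re}\,[L(P_*)-U(P_*)],\qquad k=\sigma\operatorname{Re}v. \tag{4}
$$

We say that $P_*$ is of **type I** if $\Gamma>0$, of **type II** if $\Gamma<0$ and $k<0$, and of **type III** if $\Gamma<0<k$.

Both numbers can be computed. In terms of $h$, the equation $Y=P^2$ reads

$$
h^3-\delta_rh^2+(1+P^2)h-\delta_r-P^2(\delta_r+\alpha)=0.
$$

At $P_*$ its roots are $h_*,h_*$ and $h_H=\delta_r-2h_*$. The linear coefficient gives $h_*^2+2h_*h_H=1+I_*(1+h_*^2)$, that is, $2(h_*h_H-1)=(I_*-1)(1+h_*^2)$. We insert this into $\Gamma$, using $\operatorname{Re}A=Ph/(1+h^2)$. For $k$ we differentiate $a=P/(h+i)$, using $\sigma\,dI/dx=2(P_*/|Y''|)^{1/2}$ at $x=0$. The result is

$$
\Gamma=\frac{P_*(h_U-h_L)(I_*-1)}{2(1+h_H^2)},\qquad
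k=\frac{2\alpha P_*^{3/2}(1-h_*^2)}{(1+I_*)^2(1+h_*^2)^2\,|Y''(I_*)|^{1/2}}, \tag{5}
$$

where $h_U,h_L$ are the values of $h$ on $U$ and $L$ at $P_*$. So $\Gamma$ has the sign of $\alpha(I_*-1)$, and $k$ has the sign of $\alpha(1-h_*^2)$. To make these signs explicit, set

$$
\begin{aligned}
D&=2+(2\delta_r+\alpha)(\delta_r+\alpha),\\
W&=\alpha\,(2|\delta_r|-|\alpha|-2),\\
E&=(|\delta_r|-1)(|\alpha|-|\delta_r|+1)-|\alpha|.
\end{aligned}
$$

**Proposition 1.** *Every bistable parameter pair with $DE\ne0$ lies in one of the following regimes. The types are listed for $\alpha>0$. For $\alpha<0$ the last two columns are exchanged.*

| Regime | Condition | Type of $P_1$ | Type of $P_0$ |
|---|---|---|---|
| (a) | $D>0,\ W>0$ | I | I |
| (b) | $D<0$ | I | II |
| (c) | $D>0,\ W<0,\ E>0$ | III | II |
| (d) | $D>0,\ W<0,\ E<0$ | III | III |

*Proof.* We have $D=2Y'(1)$, and $\phi=-2E/|\alpha|$ at $\beta=1$. So $D<0$ means $I_0<1<I_1$, and $E>0$ means $\beta_1<1<\beta_0$. Let $\bar\beta=|\delta_r|-|\alpha|/2$ be the value of $\beta$ at $I=1$. Then

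$$
\phi=2-\frac{|\alpha|}{2}+\frac{(\beta-1)^2}{\beta}+\frac{2(\beta-\bar\beta)^2}{|\alpha|}.
$$

If $D<0$, then $\phi<0$ at $\beta=\bar\beta$, and (3) gives $0<\bar\beta<|\alpha|/2$. By the last display, $\phi$ is no larger at $\beta=1$ than at $\beta=\bar\beta$. Hence $E>0$, and (5) gives row (b).

If $D>0$, then $1\notin[I_0,I_1]$. If $\bar\beta\le0$, then $I_1<1$. Otherwise $\phi'(1/2)=|\alpha|(\bar\beta^{-2}-1)$, which is nonzero by convexity. It follows that $I_0>1$ if $\bar\beta>1$, and $I_1<1$ if $\bar\beta<1$. Thus $\Gamma$ has the sign of $W$ at both turning points.

Finally, $\phi'<0$ at $I_0$ and $\phi'>0$ at $I_1$. By (3), $I_0>1$ implies $\beta_0>1$, and $I_1<1$ implies $\beta_1<1$. When $W<0$, this makes $P_1$ of type III for $\alpha>0$, and $P_0$ of type III for $\alpha<0$. The sign of $E$ fixes the type of the other point. ∎

Case 1 has $D=-4.72$ and belongs to (b). Case 2 has $D=14$ and $W=40$, and belongs to (a). The pairs $(\delta_r,\alpha)=(-4,10)$ and $(-1.9,20)$ belong to (c) and (d), respectively.

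## 3. Localised solutions and Snaking

We solve (2) on $n\ge1$, with $A_0=A_2$ for on-site solutions and $A_0=A_1$ for off-site solutions. We call $n=1$ the central site, and work in the space of convergent sequences with the supremum norm.

A *word* is a sequence $w\in\{L,M,U\}^{\mathbb N}$ that ends in $L^\infty$. Constants $C$ and all order symbols are uniform in the word, and hence in the width of the soliton. The symbol $o(1)$ refers to $c\to0$.

For $P$ in a compact subset of $(P_1,P_0)$ and small $c$, the map $A_n\mapsto G_{w_n}(Q_n)$ is a contraction near the sequence $(w_n(P))$. As in [9], this gives a locally unique solution within $O(c)$ of that sequence. It tends to $L(P)$ as $n\to\infty$, and its Jacobian is invertible. We call this family, together with its continuation in $P$, the *leg* $w$.

To follow a leg towards $P_*$, let $0\le\mu\le\mu_0$, where $\mu_0$ is small and is fixed before $c$. Call a site *hard* if its letter is $H$, and *soft* otherwise. At soft sites we use the local coordinates $A_n=e^{iy_n}a(x_n)$. Then (2) becomes

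$$
A_n=G_H(Q_n)\ \ \text{(hard)},\qquad y_n=\arg Q_n,\quad x_n^2=\mu+\sigma(P-|Q_n|)\ \ \text{(soft)}.
$$

The first two equations form a contraction with constant $O(c)$. For $x$ in a small fixed ball, they determine $y$ and the hard amplitudes as smooth functions of $(x,\mu,c)$, with uniformly bounded derivatives. Since $P-|Q_n|=c\operatorname{Re}\Delta A_n+O(c^2)$, what remains is

$$
x_n^2=\mu+c\Psi_n(x,\mu,c), \tag{6}
$$

$$
\Psi_n=-m_n\Gamma+\sum_{\text{soft neighbours }m}K(x_m)-2K(x_n)+O(m_n\mu+c). \tag{7}
$$

Here $m_n$ is the number of hard neighbours of $n$, and $K(x)=\sigma\operatorname{Re}(a(x)-A_*)=kx+O(x^2)$. The map $\Psi$ has uniformly bounded derivatives.

The *run* of a word is defined as follows. At $P_0$ it consists of the sites after the last $U$, read from left to right. At $P_1$ it consists of the sites before the first $L$, read from right to left. In the lemmas below we number the run $1,2,\dots$, and give its hard neighbour the number $0$.

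A word is *admissible* at $P_*$ if its run has at least two sites and every soft site outside the run has two hard neighbours. For type I we require that there be no soft site outside the run. The *depth* $j$ of the word is given by the following rule.

- Type I: $j=1$.
- Type II: $j$ is the position following the first $M$ of the run, and $j=\infty$ if there is none.
- Type III: $j$ is the position following the first $S$ of the run.

Only finite depths $j\le4$ will be needed. Define

$$
t_1=|\Gamma|c,\qquad t_{i+1}=|k|c\sqrt{t_i}. \tag{8}
$$

For $k\neq0$, the numbers $t_1,\dots,t_4$ have orders $c,\ c^{3/2},\ c^{7/4},\ c^{15/8}$. All are much larger than $c^2$.

**Lemma 1.** *Let $w$ be admissible with depth $j\le 4$, and suppose that site $j$ of the run is not central. Let $w'$ be obtained by exchanging $S$ and $M$ at that site. For small $c$, the legs $w$ and $w'$ continue towards $P_*$ with invertible Jacobian until they meet in a nondegenerate fold at $\mu=t_j(1+o(1))$.*

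*Proof.* Call site $j$ active and the other soft sites passive. Put $z=x_j$ and consider the region $t_j/2\le\mu\le\mu_0$, $|z|\le2\sqrt\mu$. Let $s_n=-1$ for the letter $S$ and $s_n=1$ for $M$. At passive sites we solve

$$
x_n=s_n\sqrt{\max(\mu+c\Psi_n,\ \mu/2)}.
$$

This is a contraction with constant $O(c/\sqrt\mu)=o(1)$, so it has a unique solution for each $(z,\mu)$.

We first show that the cut-off $\mu/2$ is never used. Let $X_i$ be the supremum of $|x_n|$ over the sites $n\ge i$ of the run. By (7), $X_1^2\le4\mu+Cc$ and $X_{i+1}^2\le4\mu+Cc(X_i+c)$. Induction gives

$$
X_i\le C\sqrt{\mu+t_i},\qquad 1\le i\le j. \tag{9}
$$

There are three kinds of passive site.

- At sites $n>j$ of the run, (9) gives $c\Psi_n=O(c\sqrt\mu)=o(\mu)$.
- Passive sites with a hard neighbour occur only when $\Gamma<0$. For them $\Psi_n\ge|\Gamma|/2$.
- For $2\le i<j$, the definition of depth gives $ks_{i-1}>0$. If $x_{i-1}^2\ge t_{i-1}/C$, then (7) and (9) give $c\Psi_i\ge t_i/C-Cc\sqrt{\mu+t_i}$. The last term is $o(\mu+t_i)$, so $x_i^2\ge\frac34\mu+t_i/C$, and the induction continues.

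Thus every passive site satisfies (6), with $x_n^2\ge\frac34\mu$. Differentiating (6) at these sites gives

$$
\|\partial_\mu x\|\le C\mu^{-1/2},\qquad \|\partial_zx\|\le Cc\mu^{-1/2},\qquad \|\partial_z^2x\|\le C(c\mu^{-1/2}+c^2\mu^{-3/2}).
$$

The remaining equation is $F(z,\mu):=\mu+c\Psi_j-z^2=0$, and these bounds imply

$$
F_\mu=1+O(c/\sqrt\mu),\qquad F_z=-2z+O(c),\qquad F_{zz}=-2+o(1). \tag{10}
$$

Now let $t_j/2\le\mu\le2t_j$. If $j=1$, then $c\Psi_1=-t_1+O(c^{3/2})$. If $j\ge2$, equations (6), (7) and (9) give successively $x_i^2=t_i(1+o(1))$ for $i<j$. Since $ks_{j-1}<0$, it follows that $c\Psi_j=-t_j(1+o(1))$. In both cases

$$
F(0,\mu)=\mu-t_j+o(t_j).
$$

By (10), $F$ is strictly concave in $z$. Its maximum is attained at $z=O(c)$, equals $F(0,\mu)+O(c^2)$, and increases strictly with $\mu$. The maximum therefore vanishes at exactly one value $\mu_f=t_j(1+o(1))$.

Integrating (10) gives $F(\pm2\sqrt\mu,\mu)\le-3\mu+o(\mu)<0$. Hence $F$ has exactly two zeros for each $\mu>\mu_f$. They are simple and merge quadratically at $\mu_f$. At $\mu=\mu_0$ they are $z=\pm\sqrt{\mu_0}+O(c)$, so they belong to the legs $w$ and $w'$. All eliminated equations have invertible linearisations, so these conclusions hold for (2). ∎

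### 3.1. Snaking

For a finite string $u$, write $[u]_N=U^NuL^\infty$. We drop the subscript when it is fixed. The notation $w\overset{P_*,\,j}{\longleftrightarrow}w'$ means that two legs meet in a nondegenerate fold at $P=P_*-\sigma t_j(1+o(1))$. Each leg in the chains below has an invertible Jacobian between its two ends.

**Theorem 1.** *In regime (a) there is $c_0>0$ such that, for $0<c<c_0$, all $N\ge2$ and both symmetry classes,*

$$
[L]_N\overset{P_0,\,1}{\longleftrightarrow}[M]_N\overset{P_1,\,1}{\longleftrightarrow}[U]_N=[L]_{N+1}.
$$

*In each symmetry class these legs form one unbounded snaking curve.*

*Proof.* Both turning points are of type I, so the depth is $1$. The words $[L]_N$ and $[M]_N$ are admissible at $P_0$, and $[M]_N$ and $[U]_N$ are admissible at $P_1$. In each case the first site of the run is the lattice site $N+1$. Lemma 1 applies, with constants independent of $N$. ∎

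### 3.2. Isolas and $\subset$-shaped branches

Words of infinite depth need a different argument, because the contraction in Lemma 1 fails for $\mu=O(c^2)$. Although (1) has no comparison principle, a maximum principle becomes available inside a suitable sector.

**Lemma 2.** *Let $P_*$ be of type II, and let $w$ be admissible with infinite depth. For small $c$, the leg $w$ continues with invertible Jacobian to every $\mu\in(0,\mu_0]$. As $\mu\to0$ it converges uniformly to a solution at $P_*$. If the run is infinite, then $|A_n-A_*|$ for this limit lies between two positive multiples of $n^{-2}$ along the run.*

*Proof.* Since $k\ne0$, the functions

$$
\xi=\sigma\operatorname{Re}(A-A_*)=kx+O(|y|+x^2),\qquad \eta=\operatorname{Im}g(A)=(P_*-\sigma x^2)\sin y
$$

are local coordinates near $A_*$. On the run, (2) reads

$$
c\Delta\xi_n=f(\xi_n,\eta_n)-\mu,\qquad \eta_n=-c\operatorname{Im}\Delta A_n, \tag{11}
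$$

where $f=\sigma(P_*-\operatorname{Re}g)=\xi^2/k^2+O(|\xi\eta|+\eta^2+|\xi|^3)$. Before choosing $\mu_0$, fix $\epsilon$ so small that in the sector $V=\{0\le\xi\le\epsilon,\ |\eta|\le\epsilon\xi\}$

$$
\frac{\xi^2}{2k^2}\le f\le\frac{2\xi^2}{k^2},\qquad f_\xi\ge\frac{\xi}{k^2},\qquad |f_\eta|\le C\xi. \tag{12}
$$

Consider any solution of (6) whose run lies in $V$. By (6), $\xi_n\le C\sqrt{\mu+c}<\epsilon/2$ on the run. At site $1$, and at soft sites outside the run, $x_n^2\ge\mu+c|\Gamma|/2$. In particular $\xi_1\ge\sqrt c/C$.

The hard neighbour has $\xi_0=-\Gamma+O(\mu+c)\ge|\Gamma|/2$. Hence $|A_n-A_*|\le C\xi_n$ for all $n\ge0$, and (11) gives

$$
|\eta_n|\le Cc(\xi_{n-1}+2\xi_n+\xi_{n+1})=C(f-\mu+4c\xi_n)\le C(\xi_n+c)\xi_n\le\tfrac12\epsilon\xi_n.
$$

Along a sequence of sites at which $\xi_n$ approaches its infimum, $\liminf\Delta\xi_n\ge0$. By (11) and (12), $\inf\xi_n\ge|k|\sqrt{\mu/2}$. For $\mu>0$ the run therefore stays a positive distance from the boundary of $V$.

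Next consider $\mathcal J\varphi=R$ at such a solution. Off the run,

$$
\varphi_n=Dg(A_n)^{-1}(R_n-c\Delta\varphi_n),\qquad \|Dg(A_n)^{-1}\|\le C(\mu+c)^{-1/2}.
$$

On the run, let $(\dot\xi_n,\dot\eta_n)$ be the components of $\varphi_n$ in the coordinates $(\xi,\eta)$. Then

$$
\dot\eta=\operatorname{Im}R-c\operatorname{Im}\Delta\varphi,\qquad
(f_\xi-c\Delta_{\rm D})\dot\xi=-f_\eta\dot\eta-\sigma\operatorname{Re}R+c\,\sigma\operatorname{Re}(\varphi_0)\,\mathbf 1_{n=1},
$$

where $\Delta_{\rm D}$ is the Laplacian with the value zero at site $0$. The operator $f_\xi-c\Delta_{\rm D}$ is strictly diagonally dominant. The maximum principle gives

$$
\|(f_\xi-c\Delta_{\rm D})^{-1}b\|\le\sup_n\frac{|b_n|}{f_\xi(\xi_n,\eta_n)}.
$$

By (12) and the lower bounds on $\xi_1$ and $\inf\xi_n$, the whole linear system takes the form $\varphi=\mathcal K\varphi+\mathcal BR$, with $\|\mathcal K\|\le C\sqrt c$ and $\|\mathcal B\|\le C\mu^{-1/2}$. So $\mathcal J$ is invertible, and $\|dA/d\mu\|\le C\mu^{-1/2}$.

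At $\mu=\mu_0$ the run lies in $V$, because $k<0$ and all its letters are $S$. Continue the leg in decreasing $\mu$. It cannot leave $V$. The bound on $dA/d\mu$ is integrable, so the leg has a limit at the lower end of its interval of existence. If that end were positive, the implicit function theorem would extend the leg. The end is therefore $\mu=0$.

For an infinite run the limit has $\xi_n\to0$, and $\xi_n^2/(2k^2)\le c\Delta\xi_n\le2\xi_n^2/k^2$. For $n\ge2$ we have $6n^{-4}\le\Delta(n^{-2})\le10n^{-4}$. Take $b_+=\max(\xi_1,20ck^2)$ and $b_-=\min(\xi_1,3ck^2)$. A positive maximum of $\xi_n-b_+n^{-2}$ or of $b_-n^{-2}-\xi_n$ would contradict these inequalities. Hence $b_-n^{-2}\le\xi_n\le b_+n^{-2}$. ∎

We write $P_*\vdash w$ or $w\dashv P_*$ when a leg reaches $P_*$ in this way. For either symmetry class, let $\mathcal Z$ be the set of pairs $(A,P)$ with $P_1<P<P_0$ such that $A$ solves (2) and tends to $L(P)$.

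**Theorem 2.** *Let $\alpha>0$. In regimes (b), (c) and (d) there is $c_0>0$ such that, for $0<c<c_0$, all $N\ge2$ and both symmetry classes, each chain below is a connected component of $\mathcal Z$.*

*Regime (b) has an arc with four legs:*

$$
P_0\vdash[UL]\overset{P_1,1}{\longleftrightarrow}[ML]\overset{P_0,2}{\longleftrightarrow}[MM]\overset{P_1,1}{\longleftrightarrow}[MU]\dashv P_0 .
$$

*Regime (c) has a $\subset$-shaped arc and a closed isola:*

$$
P_0\vdash[UU]\overset{P_1,2}{\longleftrightarrow}[MU]\dashv P_0,
$$

$$
[UUML]\overset{P_1,3}{\longleftrightarrow}[MUML]\overset{P_0,2}{\longleftrightarrow}[MUMM]\overset{P_1,4}{\longleftrightarrow}[UUMM]\overset{P_0,2}{\longleftrightarrow}[UUML].
$$

*Regime (d) has two closed isolas:*

$$
[UULL]\overset{P_1,2}{\longleftrightarrow}[MULL]\overset{P_0,2}{\longleftrightarrow}[MULM]\overset{P_1,2}{\longleftrightarrow}[UULM]\overset{P_0,2}{\longleftrightarrow}[UULL],
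$$

$$
[UUMLL]\overset{P_1,3}{\longleftrightarrow}[MUMLL]\overset{P_0,3}{\longleftrightarrow}[MUMLM]\overset{P_1,3}{\longleftrightarrow}[UUMLM]\overset{P_0,3}{\longleftrightarrow}[UUMLL].
$$

*The arcs end at $P_0$ in solitons with $n^{-2}$ tails. For $\alpha<0$ the same chains occur after reversing each bracketed string and exchanging $U\leftrightarrow L$ and $P_0\leftrightarrow P_1$. The statement about tails is then omitted.*

*Proof.* Proposition 1 gives the types. In every listed word, a soft site outside the run is a single $M$ between two hard sites, and none occurs at a point of type I. All the words are therefore admissible. The active site always lies inside the bracket, so it is not central.

Each link now follows from the depth rule and Lemma 1, and each end of an arc from Lemma 2. For example, in regime (c) the run of $[MUMM]$ at $P_1$ reads $M,M,U,M,U,\dots$. Its first $S=U$ is in position $3$, so the depth is $4$, and the exchange gives $[UUMM]$. The depth rule is invariant under the stated reflection, which gives the case $\alpha<0$.

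At each point of a chain, $\mathcal J$ is invertible or there is a nondegenerate fold. The chain therefore contains all nearby solutions and is open in $\mathcal Z$. It is also closed in $\mathcal Z$, since its only missing limit points lie at $P_0$ or $P_1$. Being connected, it is a component. ∎

Outside regime (a), every leg $U^NL^\infty$ with $N\ge4$ thus lies in a component of $\mathcal Z$ with at most four legs. For $DE\neq0$, snaking within the bistable interval occurs **if and only if**

$$
\alpha(I_0-1)>0\quad\text{and}\quad\alpha(I_1-1)>0,
$$

that is, if and only if $D>0$ and $W>0$.

Case 2 therefore snakes and Case 1 does not, in agreement with [6]. Theorem 2 also refines the picture of Case 1. The $\subset$ formed by $[UL]$ and $[ML]$ has only one end at $P_0$. Its other arm turns at

$$
P=P_0-|k|\,|\Gamma|^{1/2}c^{3/2}(1+o(1))
$$

and joins a second $\subset$. This fold belongs to the second site of the run, which the one-active-site approximation holds fixed.

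## 4. Pinning regions analysis

We now consider a turning point of type I. Let $P_f^N$ be the fold near it that joins $[M]_N$ to $[S]_N$, where $N\ge2$.

### 4.1. Pinning region

At this fold $z=O(c)$, and (7) gives $\mu=c\Gamma+O(c^{3/2})$. By (6), the next site of the run has $x_2=-\sqrt{c\Gamma}+O(c)$. Substitution into $F=0$ gives $\mu=c\Gamma-ckx_2+O(c^2)$. Therefore

$$
P_f^N=P_*-\sigma\left(\Gamma c+k\sqrt\Gamma\,c^{3/2}\right)+O(c^2), \tag{13}
$$

uniformly in $N$, with $\Gamma$ and $k$ given by (5). In regime (a), this formula gives both boundaries of the pinning region.

### 4.2. Active-site approximations

Renumber the lattice so that the active site is $n=0$, the soft sites have $n>0$, and the hard sites have $n<0$. The $(l,r)$ approximation imposes (2) on $-l\le n\le r$ and sets

$$
A_{-l-1}=H(P),\qquad A_{r+1}=S(P).
$$

For $l=r=0$ this is the equation of [6],

$$
g(\upsilon)+c\,(U+L-2\upsilon)=P. \tag{14}
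$$

The proof of Lemma 1 applies to this finite system uniformly in $l$ and $r$, because the frozen value $x_{r+1}=-\sqrt\mu$ obeys the bounds used there. We denote its fold by $P^{(l,r)}$, and put $B=Dg(H_*)$.

**Theorem 3.** *There are $C,c_0>0$ such that, for $0<c<c_0$, all $l,r\ge0$ and all $N\ge\max(l,r)+2$,*

$$
|P^{(l,r)}-P_f^N|\le(Cc)^{2l+2}+(Cc)^{r+2}. \tag{15}
$$

*For fixed $l$ and $r$, uniformly in $N$,*

$$
\begin{aligned}
P^{(l,r)}-P_f^N={}&c^{2l+2}\Big\{\operatorname{Re}\big[B^{-2l-1}(A_*-H_*)\big]+O(\sqrt c)\Big\}\\
&+c^{r+2}\Big\{2\sigma\Gamma\Big(\frac{k^2}{4\Gamma}\Big)^{r+1}+O(\sqrt c)\Big\}.
\end{aligned} \tag{16}
$$

*The folds $P_f^N$ converge as $N\to\infty$. The limit is the same for on-site and off-site solutions, and also satisfies (15) and (16).*

*Proof.* Fix $z=O(c)$ and $\mu=c\Gamma+O(c^{3/2})$. Let $A$ and $\hat A$ be the full and truncated configurations from the proof of Lemma 1, with scalar functions $F$ and $\hat F$. They satisfy $A_n=G_H(Q_n)$ for $n<0$, $A_n=G_S(Q_n)$ for $n>0$, and $A_0=a(z)Q_0/|Q_0|$, and likewise for $\hat A$ inside the window.

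We consider three differences: $A-H(P)$ on $n<0$, $A-S(P)$ on $n>0$, and $e=\hat A-A$ on $-l\le n\le r$. Integrating the derivative of the relevant map along a segment shows that each satisfies a linear equation $u_n=T_n\Delta u_n$.

For $n>0$ the segment lies within $O(c^{3/2})$ of $P$. There $G_S(Q)=e^{i\arg Q}a\big(-\sqrt{\sigma(P_*-|Q|)}\big)$, which we can differentiate explicitly. We obtain

$$
T_n=-cB^{-1}+O(c^2)\ \ (n<0),\qquad T_0=O(c),\qquad T_n=\sqrt c\,T+O(c)\ \ (n>0), \tag{17}
$$

where

$$
T\varphi=-\frac{\sigma v\operatorname{Re}\varphi}{2\sqrt\Gamma},\qquad Tv=-\frac{k}{2\sqrt\Gamma}\,v.
$$

Equivalently, $u_n=\tilde T_n(u_{n-1}+u_{n+1})$, where $\tilde T_n=(1+2T_n)^{-1}T_n$ also satisfies (17).

Suppose a bounded sequence obeys this recurrence on a string that is infinite, ends at the centre, or ends in a zero value. Taking suprema gives $\sup_{m\ge n}|u_m|\le C\sqrt c\,|u_{n-1}|$. Hence $|u_{n+1}|\le Cc|u_{n-1}|$, and at non-central sites

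$$
u_n=\tilde T_nu_{n-1}+O\big(c\,\|\tilde T_n\|\,|u_{n-1}|\big). \tag{18}
$$

The same holds with the direction reversed.

We first apply (18) outwards from

$$
A_0-H(P)=A_*-H_*+O(c),\qquad A_0-S(P)=\sqrt{c\Gamma}\,v+O(c).
$$

After $l+1$ and $r+1$ steps, this gives the boundary values $e_{-l-1}=H(P)-A_{-l-1}$ and $e_{r+1}=S(P)-A_{r+1}$.

By linearity $e=e^-+e^+$, where $e^-$ carries only the left boundary value and $e^+$ only the right. Applying (18) inwards, for $l$ and $r$ further steps, gives

$$
e^-_{-1}=c^{2l+1}\big\{B^{-2l-1}(A_*-H_*)+O(c)\big\},\qquad
e^+_1=c^{r+1}\Big\{\sqrt\Gamma\Big(\frac{k}{2\sqrt\Gamma}\Big)^{2r+1}v+O(\sqrt c)\Big\}.
$$

Taking norms at each step gives $|e^-_{-1}|\le(Cc)^{2l+1}$ and $|e^+_1|\le(Cc)^{r+1}$, with $C$ independent of $l$ and $r$.

Crossing the active site costs a further factor $O(c)$. Since $F=\mu+\sigma(P-|Q_0|)-z^2$, we obtain

$$
\hat F-F=c\,\sigma\operatorname{Re}(e^-_{-1}+e^+_1)+O\big(c^2(|e^-_{-1}|+|e^+_1|)\big).
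$$

The folds are the zeros of $\max_zF$ and $\max_z\hat F$. The difference of these maxima lies between the values of $\hat F-F$ at the two maximisers, both of which are $O(c)$. By (10), both maxima have $\mu$-derivative $1+O(\sqrt c)$. Using $P=P_*-\sigma\mu$ and $\operatorname{Re}v=\sigma k$ gives (15) and (16).

Finally, take $l=r=N-2$ in (15). Every fold $P_f^{N'}$ with $N'\ge N$, in either symmetry class, lies within $2(Cc)^N$ of the same number. This proves convergence to a common limit. ∎

In particular, the error of the one-active-site approximation is

$$
P^{(0,0)}-P_f^N=\Big\{\operatorname{Re}\big[B^{-1}(A_*-H_*)\big]+\tfrac12\sigma k^2\Big\}c^2+O(c^{5/2}).
$$

It therefore reproduces both correction terms of (13). At $P_0$ in Case 2, evaluating the formulas by hand gives $\Gamma\approx0.94$, $k\approx0.30$ and an error coefficient of about $-0.33$.

Equation (16) also shows where extra sites should be placed. Each hard site gains two powers of $c$, while each soft site gains only one. The balanced choice $r=2l$ achieves an error $O(c^{2l+2})$ with $3l+1$ sites.

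We turn to stability, allowing all bounded perturbations on $\mathbb Z$, symmetric or not. The diagonal blocks of $\mathcal L$ are $\mathcal D_n=i(Dg(A_n)-2c)$. Each has trace $-2$ and determinant $Y'(|A_n|^2)+O(c)$. Its eigenvalues are $\Lambda$ and $-2-\Lambda$, where

$$
\Lambda(I)=-1+\sqrt{(2c-h)(h-2c+2Ih')},\qquad I=|A_n|^2. \tag{19}
$$

This is the eigenvalue formula of the one-site equation (14). It involves $\delta_r-2c$, whereas the matrix printed in the preprint [6] has $\delta_r+2c$.

**Theorem 4.** *In regime (a), let $c$ be small, $N\ge2$ and $d=\min(P-P_1,P_0-P)$. There is $C$ such that the following holds whenever $P$ is more than $Cc^3$ from the folds bounding the leg. On $[U]_N$, the spectrum of $\mathcal L$ lies in the open left half-plane. On $[M]_N$, it has exactly two eigenvalues in the right half-plane, counted with multiplicity. Both equal $\Lambda(I_a)+O(c^2/\sqrt d)$, where $I_a$ is the intensity at the site with letter $M$.*

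*Proof.* On the snake $d\ge c/C$. Within $\mu_0$ of a turning point, we single out the active site of Lemma 1 and its mirror image. Elsewhere we single out the two $M$ sites on $[M]_N$, and no sites on $[U]_N$.

Every other site has $\det\mathcal D_n\ge\sqrt d/C$, by the lower bound on $|x_n|$ in the proof of Lemma 1. Hence, for a small fixed $\kappa>0$,

$$
\|(\lambda-\mathcal D_n)^{-1}\|\le C/\sqrt d\quad\text{on }\ \Omega=\{\operatorname{Re}\lambda\ge-\kappa\sqrt d\}.
$$

The off-diagonal part of $\mathcal L$ has norm $O(c)$, and $c/\sqrt d=o(1)$. So the restriction of $\lambda-\mathcal L$ to these sites is invertible on $\Omega$, with the same bound. If no sites were singled out, this proves stability.

Otherwise the two sites are non-adjacent and have the same block $\mathcal D_a$. The Schur complement on them is

$$
(\lambda-\mathcal D_a)\oplus(\lambda-\mathcal D_a)+O(c^2/\sqrt d).
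$$

Here $\Lambda(I_a)$ is real and at least $-1/2$, so $\mathcal D_a$ is diagonalised by a matrix of bounded condition number. The spectrum in $\Omega$ is therefore confined to the disc $|\lambda-\Lambda(I_a)|\le Cc^2/\sqrt d$.

If this disc lies in the left half-plane, the solution is stable. If it lies in the right half-plane, we scale the off-diagonal part of $\mathcal L$ continuously to zero. The estimates persist, so the Riesz projection of the disc keeps its rank, which is two.

On $[M]_N$ away from the turning points, $\Lambda(I_a)\ge1/C$. Near a turning point, $I_a=|a(z)|^2$, and $\Lambda$ increases with $z$ at a rate bounded away from zero. At the fold $z=z_f$, zero is an eigenvalue, so $\Lambda=O(c^{3/2})$ there. The disc therefore lies on the claimed side of the imaginary axis once $|z-z_f|\ge Cc^{3/2}$. By (10), the excluded values of $z$ have $\mu-\mu_f=O(c^3)$. ∎

On compact subsets of $(P_1,P_0)$, the neighbours of the $M$ site differ from $U$ and $L$ by $O(c)$. Its amplitude is then $\upsilon+O(c^2)$, where $\upsilon$ is the middle root of (14). Thus $\Lambda(|\upsilon|^2)$ gives the unstable eigenvalues with error $O(c^2)$.

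## 5. Conclusion

At weak coupling, the branches through the single-plateau solitons of (1) are determined by two signs at each turning point of the uniform state. One compares the intensity with the saturation intensity. The other compares the effective detuning $|h_*|$ with the loss. These signs give an exact criterion for snaking, and identify the arcs and isolas that replace the snake when it fails.

On the snake, the one-active-site approximation of [6] gives the pinning boundaries with error $O(c^2)$, and its multi-site extension converges geometrically. Off the snake, a fold can occur up to four sites from the front, beyond the reach of a single active site.

Several questions remain. The threshold $c_0$ is not quantified, so our results do not reach the transition at $c\approx0.39$ computed in [6]. We have not treated the curves $D=0$ and $E=0$, the narrowest solitons, or asymmetric branches. For $\alpha<0$, we have not followed the arcs beyond $P_1$, where the plateau state disappears but the background persists. It would also be interesting to find the analogue of the depth rule on planar lattices, and for the gauge-invariant chains of [14].

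## Data availability

This work is analytical and involves no data or simulations.
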